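\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Short proofs of Nordhaus-Gaddum results for $q$]
{Short proofs of Nordhaus-Gaddum results\\ for the minimum number of distinct eigenvalues of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Levene, Oblak and \v Smigoc determined the minimum number $q(G^c)$ of distinct eigenvalues for the complement of every tree and of every graph with $q(G)\ge |G|-1$. They deduced that their conjecture $q(G)+q(G^c)\le |G|+2$, which has four exceptions, holds for trees, unicyclic graphs, graphs with $q(G)\le4$ and graphs of order at most~$7$. We give short proofs of all these results. A construction with Householder reflections replaces the separate treatment of exceptional trees, a linear relation among four vectors replaces an induction with the Strong Spectral Property, and no computer search is needed.
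\end{abstract}

\maketitle

\section{Introduction}

To a finite simple graph $G$ one associates the set $S(G)$ of real symmetric matrices, indexed by the vertices, in which an off-diagonal entry is nonzero exactly when the corresponding vertices are adjacent. Writing $q(A)$ for the number of distinct eigenvalues of $A$, we put
\[q(G)=\min\{q(A)\colon A\in S(G)\}.\]
This parameter arises in the inverse eigenvalue problem for graphs; see \cite{AAC,BFH}. Levene, Oblak and \v Smigoc asked how large it can be for a graph $G$ and its complement $G^c$ at the same time. In their conjecture, $T_{2,2}$ is a triangle with leaves attached to two of its vertices.

\begin{conjecture}[\cite{LOS}]\label{conj}
Every graph $G$ other than $P_4$, $P_5$, $P_5^c$ and $T_{2,2}$ satisfies
\begin{equation}\label{eq:NG}
q(G)+q(G^c)\le |G|+2.
\end{equation}
\end{conjecture}

The main work of \cite{LOS} is the computation of $q(G^c)$ for two families of graphs. The values are listed there case by case, but they follow a single rule. Say that an edge $uv$ \emph{misses} a vertex $w\notin\{u,v\}$ if $w$ is adjacent to neither $u$ nor $v$, and call an edge \emph{critical} if it misses exactly one vertex.

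\begin{theorem}[\cite{LOS}]\label{thm:values}
Let $G$ be a tree or a graph with $q(G)\ge|G|-1$. If $G$ is complete, then $q(G^c)=1$. Otherwise
\[
q(G^c)=\begin{cases}
4,&\text{if $G$ is $P_4$ or $T_{2,2}$,}\\
3,&\text{if $G$ is any other graph with a critical edge,}\\
2,&\text{if $G$ has no critical edge.}
\end{cases}
\]
\end{theorem}

We recover the explicit lists of \cite{LOS} in the course of the proof. The theorem leads to the following cases of the conjecture.

\begin{theorem}[\cite{LOS}]\label{thm:NG}
For $P_4$, $P_5$, $P_5^c$ and $T_{2,2}$ we have $q(G)+q(G^c)=8>|G|+2$. Any other graph $G$ satisfies \eqref{eq:NG} if one of the following holds:
\begin{enumerate}
\item $q(G)\ge |G|-1$;
\item $q(G)\le 4$;
\item $G$ is bipartite (for example, a tree) or unicyclic;
\item $|G|\le 7$.
\end{enumerate}
\end{theorem}

Our aim is to prove these two theorems more simply. The proof in \cite{LOS} starts from an orthogonal block matrix built with matrix square roots. This leaves several infinite families of trees, which are handled by a second construction and by explicit matrices of orders up to $8$. Paths with a chord are treated by an induction that maintains the Strong Spectral Property, and order $7$ requires a computer search. More recently, Barrett et al.~\cite{BFF} determined when $q(G^c)=2$ for bipartite $G$ with at most $|G|-2$ edges, building on \cite{LOS}. Fei and Luo~\cite{FL} gave a short proof for paths by rescaling vectors in $\R^3$.

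In Section~\ref{sec:constructions} we insert reflections into the block matrix of \cite{LOS}. Its diagonal blocks then have the right pattern by continuity alone, and the construction reaches every forest without a critical edge. This settles trees in Section~\ref{sec:trees}. In Section~\ref{sec:high} we treat paths with a chord by the rescaling idea of \cite{FL}, which is especially simple here because the triangle supplies an orthonormal basis. Section~\ref{sec:conjecture} contains the proof of Theorem~\ref{thm:NG}.

\subsection{Notation}

We write $|G|$ for the order of $G$, and $P_n$ and $K_n$ for the path and the complete graph of order $n$. A \emph{unicyclic} graph has exactly one cycle and need not be connected. Two vertices are \emph{twins} if they have the same neighbours among the other vertices; twins in $G$ are also twins in $G^c$.

For $m\ge n\ge1$, the graph $T_{m,n}$ consists of disjoint paths $a_1\dots a_m$ and $b_1\dots b_n$, a further vertex $c$, and the edges of the triangle $a_1b_1c$.

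We denote standard basis vectors by $e_i$ and the all-ones vector by $\one$. For a nonzero vector $z$, let
\[R_z=I-2zz^T/\|z\|^2\]
be the corresponding reflection, a symmetric orthogonal matrix. A square matrix is \emph{dense} if none of its off-diagonal entries is zero. Thus $R_z$ is dense whenever $z$ has no zero entry.

\subsection{Preliminaries}

We quote four facts, all of which are also taken as known in \cite{LOS}. First, $q(G)=|G|$ if and only if $G$ is a path \cite[Proposition~3.1]{AAC}. The other three come from~\cite{BFH}.

\begin{theorem}[{\cite[Section~4.2]{BFH}}]\label{thm:list}
The graphs with $q(G)\ge|G|-1$ are the paths, the graphs $P_k\cup K_1$, the paths with one leaf added at an interior vertex, and the graphs $T_{m,n}$.
\end{theorem}

By \cite[Corollary~49 and Theorem~35]{BFH},
\begin{align}
q(G)&\le |G|-\lfloor \ell/2\rfloor&&\text{if $G$ contains a cycle of length $\ell$,}\label{eq:cycle}\\
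q(G^c)&\le4&&\text{if $G$ is bipartite.}\label{eq:bip}
\end{align}

The relevance of critical edges is a special case of \cite[Theorem~3.2]{AAC}.

\begin{lemma}\label{lem:critical}
If $G$ has a critical edge, then $q(G^c)\ge3$.
\end{lemma}

\begin{proof}
Suppose $uv$ misses only $w$, and let $A\in S(G^c)$. The $(u,v)$ entries of $I$ and $A$ vanish, while that of $A^2$ is $a_{uw}a_{wv}\ne0$. So $A$ is not annihilated by a polynomial of degree $2$.
\end{proof}

The graphs $P_4$ and $T_{2,2}$ are self-complementary and have $q=4$ by the facts above. This gives the first line of the formula in Theorem~\ref{thm:values}. The next lemma covers the other small graphs that we need.

\begin{lemma}\label{lem:small}
Suppose that $q(G)\ge|G|-1$.
\begin{enumerate}
\item If $|G|=6$, then $G^c$ contains a $6$-cycle.
\item If $|G|\le6$ and $G$ is neither $P_4$ nor $T_{2,2}$, then $q(G^c)\le3$.
\end{enumerate}
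\end{lemma}

\begin{proof}
(1) Each graph of order $6$ in Theorem~\ref{thm:list} is a spanning subgraph of $T_{3,2}$ or $T_{4,1}$. The complements of these two graphs contain the cycles $a_1a_3b_1a_2cb_2$ and $a_1a_3b_1a_2ca_4$, respectively.

(2) For $|G|=6$, apply (1) and \eqref{eq:cycle}. Now let $|G|\le5$ and $q(G^c)\ge4$. If $|G|=4$, then $G^c=P_4=G$. If $|G|=5$, then both $G$ and $G^c$ appear in Theorem~\ref{thm:list}. Together they have ten edges, so each is $T_{2,2}$ or $T_{3,1}$. The complement of $T_{3,1}$ contains the $4$-cycle $b_1a_2ca_3$, so $G=T_{2,2}$.
\end{proof}

\section{Constructions}\label{sec:constructions}

Let $G$ be a bipartite graph with nonempty colour classes $X$ and $Y$. A matrix $B=(b_{xy})$ with rows indexed by $X$ and columns by $Y$ \emph{fits} $G$ if $b_{xy}\neq0$ exactly when $x$ and $y$ are nonadjacent in $G$. The matrix $M$ in the next proof is that of \cite[Section~2]{LOS} when $U$ and $V$ are replaced by identity matrices.

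\begin{lemma}\label{lem:UV}
Suppose that $B$ fits $G$ and that $UB=BV$ for some dense symmetric orthogonal matrices $U$ and $V$. Then $q(G^c)\le2$.
\end{lemma}

\begin{proof}
Put
\[D=\begin{pmatrix}U&0\\0&-V\end{pmatrix},\qquad E=\begin{pmatrix}0&B\\B^T&0\end{pmatrix}.\]
Then $D^2=I$ and $DE=-ED$, so $D$ commutes with $E^2$. For small $t>0$, the matrix $\sqrt{I-t^2E^2}$ is a polynomial in $E^2$, so it commutes with both $D$ and $E$. Hence
\[M=D\sqrt{I-t^2E^2}+tE=\begin{pmatrix}U\sqrt{I-t^2BB^T}&tB\\ tB^T&-V\sqrt{I-t^2B^TB}\end{pmatrix}\]
is symmetric, and $M^2=(I-t^2E^2)+t^2E^2=I$. Its diagonal blocks tend to $U$ and $-V$ as $t\to0$, so they are dense for small $t$. For such $t$ we have $M\in S(G^c)$ and $q(M)\le2$.
\end{proof}

Suitable reflections can be obtained by rescaling columns.

\begin{lemma}\label{lem:scale}
Let $b_y\in\R^X$, $y\in Y$, be vectors whose sum $z$ satisfies $z^Tb_y>0$ for all $y$. Define $v\in\R^Y$ by $v_y=\sqrt{z^Tb_y}$, and let $B$ have columns $b_y/v_y$. Then $R_v$ is dense and $R_zB=BR_v$.
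\end{lemma}

\begin{proof}
The entries of $v$ are positive. Moreover $Bv=z$, $B^Tz=v$ and $\|v\|^2=\sum_yz^Tb_y=\|z\|^2$, so both products equal $B-2zv^T/\|z\|^2$.
\end{proof}

Call a vertex \emph{full} if it is adjacent to every vertex of the other colour class.

\begin{theorem}\label{thm:bipartite}
Let $G$ be a bipartite graph with nonempty colour classes and no critical edge. If one of the classes has no full vertex, or if $G$ is a forest, then $q(G^c)\le2$.
\end{theorem}

\begin{proof}
We find matrices $B$, $U$ and $V$ as in Lemma~\ref{lem:UV}.

\emph{No vertex is full.} Let $b_y$ be the indicator vector of the non-neighbours of $y$ in $X$. Each $b_y$ is nonzero and their sum $z$ has positive entries. So Lemma~\ref{lem:scale} applies, and we take $U=R_z$ and $V=R_v$.

\emph{Some $r\in X$ is full, and no vertex of $Y$ is full.} For $y\in Y$, the vertices missed by $ry$ are the non-neighbours of $y$ in $X$. There is at least one, and hence at least two. We may therefore choose $b_y$ with exactly this support and with $\one^Tb_y=0$. Choose the signs of the vectors $b_y$ to maximise the norm of $z=\sum_yb_y$. Then $\|z-2b_y\|\le\|z\|$, that is, $z^Tb_y\ge\|b_y\|^2>0$. Lemma~\ref{lem:scale} gives a matrix $B$ that fits $G$ and a dense matrix $V=R_v$ with $R_zB=BV$.

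The vector $u=\one+\tau e_r$, where $\tau>0$, is orthogonal to every $b_y$ and so to $z$. Thus $R_uB=B$, and
\[U=R_uR_z=R_z-2uu^T/\|u\|^2\]
is a symmetric orthogonal matrix with $UB=BV$. The off-diagonal entries of $uu^T/\|u\|^2$ are nonzero and tend to $0$ as $\tau\to\infty$, so $U$ is dense for large $\tau$. The same argument applies with $X$ and $Y$ exchanged.

\emph{Both $r\in X$ and $s\in Y$ are full, and $G$ is a forest.} The edges at $r$ and $s$ form a spanning tree, so there are no others. Hence $B$ must be nonzero exactly on $(X\setminus\{r\})\times(Y\setminus\{s\})$. If this set is empty, take $B=0$. Otherwise, an edge $ry$ with $y\ne s$ misses exactly $X\setminus\{r\}$, so this set has at least two elements, and so does $Y\setminus\{s\}$. Take $B=fg^T$, where $f$ and $g$ have these two sets as supports and have entries summing to zero. In both cases $R_\one B=B=BR_\one$.
\end{proof}

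Our second construction uses Gram matrices. A \emph{representation} of $G$ assigns a nonzero vector $p_v\in\R^3$ to each vertex so that adjacent vertices receive orthogonal vectors. It is \emph{faithful} if no other pair of vectors is orthogonal and no two are parallel. The Gram matrix of a faithful representation lies in $S(G^c)$ and has rank at most $3$. Choosing the vectors one at a time, as we do next, is a standard device; compare \cite{Hog,FL}.

\begin{lemma}\label{lem:rep}
Let $G$ be unicyclic with cycle $C$, and let $H$ be a connected subgraph containing $C$. Let $p$ be a representation of $H$ that is faithful on $C$. Then $G$ has faithful representations that agree with $p$ on $C$ and are arbitrarily close to $p$ on $H$.
\end{lemma}

\begin{proof}
List the vertices of $C$, then the rest of $H$, then the rest of $G$, so that each vertex outside $C$ has at most one earlier neighbour. Starting with $p'=p$ on $C$, choose the vectors $p'_v$ in this order, keeping the representation faithful.

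If $v$ has an earlier neighbour $u$, then $p'_v$ must lie in the plane $(p'_u)^\perp$. No other earlier vector is parallel to $p'_u$, so faithfulness excludes only finitely many lines in this plane. If $v\in H$, then $u\in H$ and $p_v\in p_u^\perp$. We can then take $p'_v$ as close to $p_v$ as we wish, provided that $p'_u$ was taken close enough to $p_u$. If $v$ has no earlier neighbour, only finitely many planes and lines in $\R^3$ are excluded.
\end{proof}

We also need the known rule for adjacent twins \cite{Ahn,LOS}, whose proof we include.

\begin{lemma}\label{lem:twin}
If $v$ and $w$ are adjacent twins in $G$, then
\[q(G)\le\max\{2,q(G-w)\}.\]
\end{lemma}

\begin{proof}
Take $A\in S(G-w)$ with $q(A)=q(G-w)$. Choose $\mu\ne a_{vv}$, taking $\mu$ to be an eigenvalue of $A$ if $q(A)\ge2$. Define an isometry $W$ by $We_v=(e_v+e_w)/\sqrt2$ and $We_x=e_x$ for the other vertices $x$ of $G-w$. Then $W(A-\mu I)W^T$ lies in $S(G)$, and its eigenvalues are those of $A-\mu I$ together with $0$.
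\end{proof}

\section{Complements of trees}\label{sec:trees}

Let $Q_{l,d}$ be the tree obtained from a path $wxuv$ by attaching $l\ge0$ leaves to $u$ and $d\ge0$ leaves to $v$. In the notation of \cite{LOS}, this is $S^2_{l+1,1}$ when $d=0$ and $W(2,l,(1,d))$ when $d\ge1$. So the following is \cite[Theorem~3.2]{LOS}, and it proves Theorem~\ref{thm:values} for trees.

\begin{theorem}\label{thm:tree}
The trees with a critical edge are the trees $Q_{l,d}$. If $T$ is a tree with $|T|\ge3$, then
\[q(T^c)=\begin{cases}4,&\text{if $T=Q_{0,0}=P_4$,}\\3,&\text{if $T=Q_{l,d}$ with $l+d\ge1$,}\\2,&\text{otherwise.}\end{cases}\]
\end{theorem}

\begin{proof}
The edge $uv$ of $Q_{l,d}$ is critical. Conversely, suppose that an edge $uv$ of a tree $T$ misses only $w$. A neighbour $x$ of $w$ is adjacent to $u$, say. The edge $wx$ and the edges at $u$ and $v$ form a connected spanning subgraph, so $T=Q_{l,d}$ for some $l$ and $d$.

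If $T$ has no critical edge, then $q(T^c)=2$ by Theorem~\ref{thm:bipartite}, since $T^c$ has an edge. We have already dealt with $P_4$, so let $T=Q_{l,d}$ with $l+d\ge1$. Lemma~\ref{lem:critical} gives $q(T^c)\ge3$. Leaves with a common neighbour are adjacent twins in $T^c$, so by Lemma~\ref{lem:twin} it suffices to prove $q(T^c)\le 3$ for $Q_{1,0}$, $Q_{0,1}$ and $Q_{1,1}$. These trees appear in Theorem~\ref{thm:list} and have order $5$ or $6$, so Lemma~\ref{lem:small} applies.
\end{proof}

\section{Complements of graphs with \texorpdfstring{$q(G)\ge|G|-1$}{q(G) at least |G|-1}}\label{sec:high}

All graphs in Theorem~\ref{thm:list} are forests except the graphs $T_{m,n}$. For these we rescale a faithful representation, as Fei and Luo do for paths \cite{FL}. As in \cite{LOS}, one configuration serves for all pairs with $m+n=6$.

\begin{proposition}\label{prop:T}
If $m+n\ge6$, then $q(T_{m,n}^c)=2$.
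\end{proposition}

\begin{proof}
Consecutive vectors in the sequence
\begin{equation}\label{eq:seq}
e_1,\quad (0,1,1),\quad (3,-2,2),\quad (2,1,-2),\quad (1,0,1),\quad e_2
\end{equation}
are orthogonal. Choose $1\le i\le m$ and $1\le j\le n$ with $i+j=6$. Assign these six vectors, in order, to $a_1,\dots,a_i,b_j,\dots,b_1$, and assign $e_3$ to $c$. This is a representation of a connected subgraph, and it is faithful on the triangle.

For $p=(x,y,z)$, let $\varphi(p)=(yz,zx,xy)$ record the off-diagonal entries of $pp^T$. The images under $\varphi$ of the four middle vectors in \eqref{eq:seq} span $\R^3$ and satisfy
\[10\,(1,0,0)+(-4,6,-6)+3\,(-2,-4,2)+6\,(0,1,0)=0.\]
So they are the vertices of a tetrahedron with $0$ in its interior. This property survives small perturbations. By Lemma~\ref{lem:rep}, there is a faithful representation $p$ of $T_{m,n}$ that assigns $e_1,e_2,e_3$ to the triangle and for which every vector of $\R^3$ is a nonnegative combination of the $\varphi(p_v)$ with $v$ outside the triangle.

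Apply this to the vector $-\sum_v\varphi(p_v)$. We obtain weights $\lambda_v\ge1$, for $v$ outside the triangle, with $\sum\lambda_v\varphi(p_v)=0$. In other words, $\sum\lambda_vp_vp_v^T$ is diagonal. Give the three vertices of the triangle positive weights that raise this diagonal matrix to a multiple of $I_3$, and rescale all weights to make it $I_3$.

The matrix $F$ with columns $\sqrt{\lambda_v}\,p_v$ now satisfies $FF^T=I_3$. So $F^TF\in S(T_{m,n}^c)$ has only the eigenvalues $0$ and $1$. As $T_{m,n}^c$ has an edge, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:values}]
We have $q(G^c)=1$ exactly when $G$ is complete. By Theorems~\ref{thm:list} and~\ref{thm:tree}, it remains to consider $P_k\cup K_1$ and $T_{m,n}$ with $(m,n)\ne(1,1),(2,2)$.

The graph $P_k\cup K_1$ has a critical edge exactly when $k\in\{2,3,4\}$. The edge $b_1c$ is critical in $T_{2,1}$, the edge $a_1b_1$ in $T_{3,1}$ and $T_{3,2}$, and the edge $a_1a_2$ in $T_{4,1}$. These seven graphs have order at most $6$, so $q(G^c)=3$ by Lemmas~\ref{lem:critical} and~\ref{lem:small}.

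Every remaining graph is a forest with no critical edge, or is $T_{m,n}$ with $m+n\ge6$. Then $q(G^c)=2$ by Theorem~\ref{thm:bipartite} or Proposition~\ref{prop:T}. In the latter case, Lemma~\ref{lem:critical} confirms that there is no critical edge.
\end{proof}

\section{On the Conjecture}\label{sec:conjecture}

We deduce Theorem~\ref{thm:NG} along the lines of \cite{LOS}, with a different argument for unicyclic graphs. The following lemma takes the place of the computer search used there.

\begin{lemma}\label{lem:seven}
If $|G|=7$ and $G$ has no twins, then $G$ or $G^c$ contains a cycle of length at least $6$.
\end{lemma}

\begin{proof}
Suppose not, and colour the edges of $G$ red and those of $G^c$ blue. One colour has at least $11$ edges. Its degrees satisfy
\[\sum_i\binom{d_i}2\ge\sum_i(2d_i-3)\ge23>\binom72,\]
so two vertices have two common neighbours in that colour. Hence a longest monochromatic cycle $C$ has length $4$ or $5$. We may assume that $C$ is red. No vertex outside $C$ has red edges to two consecutive vertices of $C$.

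\emph{Length $4$.} Let $C=0123$, with $x,y,z$ outside. Suppose that each of $x,y,z$ has at most one red neighbour on $C$. After discarding a suitable vertex of $C$, the red edges between the other three and $x,y,z$ form a matching. The blue edges between these triples then contain a $6$-cycle.

So we may assume that $x0$ and $x2$ are red. Each of $1,3,x$ is now joined in red to $0$ and $2$. By the maximality of $C$, these three vertices form a blue triangle, and neither $y$ nor $z$ has red edges to two of them. No two of them are twins, so we may assume that $y1$ and $z3$ are red. Then $y31zx$ is a blue $5$-cycle, a contradiction.

\emph{Length $5$.} Let $C=01234$, with $x,y$ outside. Suppose first that $x$ has two red neighbours on $C$, say $1$ and $4$. Then $0$ and $x$ are interchangeable, and they are joined in blue to each other and to $2$ and $3$. They are not twins, so we may assume that $y0$ is red and $yx$ is blue. Then $y1$ and $y4$ are blue. So are $y2$ and $y3$, since neither $y04x12$ nor $y01x43$ is a red cycle. As $2$ and $3$ are not twins, $13$ or $24$ is blue, and by symmetry we may take it to be $13$. Then $y1302x$ is a blue $6$-cycle.

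So $x$ and $y$ each have at most one red neighbour on $C$. Call these neighbours \emph{marked}. Since $x$ and $y$ are not twins, they do not share a marked vertex. It follows that any blue path on vertices of $C$ can be joined in blue to $x$ at one end and to $y$ at the other. Two disjoint blue chords would thus give a blue $6$-cycle, so after relabelling, the set of blue chords is $\emptyset$, $\{02\}$ or $\{02,03\}$.

In the first two cases, two unmarked vertices in $\{0,2\}$, or in $\{1,3,4\}$, would be twins. This forces three marked vertices, which is impossible. In the last case, each of $\{1,4\}$ and $\{2,3\}$ contains a marked vertex, for the same reason. So one of $1,4$ is unmarked, and it closes the blue path from $x$ to $y$ through $2,0,3$ into a $6$-cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:NG}]
The sums for the four exceptional graphs follow from Theorem~\ref{thm:values}. Let $G$ be any other graph, and note that $G^c$ is not exceptional either.

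(1) If $q(G)=|G|-1$, then $q(G^c)\le3$ by Theorem~\ref{thm:values}. If $q(G)=|G|$, then $G$ is a path other than $P_4$ and $P_5$. It has no critical edge, so $q(G^c)\le2$.

(2) If $q(G^c)\le|G|-2$, then \eqref{eq:NG} is immediate. Otherwise apply (1) to $G^c$.

(3) By (2), applied to $G^c$, it suffices to show that $q(G^c)\le4$. For bipartite $G$ this is \eqref{eq:bip}. So let $G$ be unicyclic with a cycle of odd length $\ell$. We represent the cycle by Lov\'asz's umbrella \cite{Lov}:
\[p_j=\bigl(\cos j\theta,\ \sin j\theta,\ \sqrt{-\cos\theta}\,\bigr),\qquad \theta=\pi-\pi/\ell,\quad j\in\mathbb Z/\ell\mathbb Z.\]
Since $e^{\mathrm i\theta}$ is a primitive $\ell$th root of unity, no two of these vectors are parallel, and $p_i^Tp_j=\cos((i-j)\theta)-\cos\theta$ vanishes exactly when $i-j\equiv\pm1$. Lemma~\ref{lem:rep} extends $p$ to a faithful representation of $G$. Its Gram matrix has rank at most $3$, and hence at most four distinct eigenvalues.

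(4) If $|G|\le6$, then (1) or (2) applies. Let $|G|=7$. By (2), it suffices to rule out that both $q(G)$ and $q(G^c)$ are at least $5$. If they are, then by \eqref{eq:cycle} neither graph has a cycle of length at least $6$. Lemma~\ref{lem:seven} provides twins $v$ and $w$, and by passing to the complement if necessary we may assume that they are adjacent in $G$. Lemma~\ref{lem:twin} gives $q(G-w)\ge5$. By Lemma~\ref{lem:small}, the graph $(G-w)^c$ contains a $6$-cycle, a contradiction.
\end{proof}

We close with two by-products, neither of which was needed above.

\begin{remark}
It is also shown in \cite{LOS} that the value in Proposition~\ref{prop:T} is attained by a matrix with the Strong Spectral Property. Our matrix $F^TF$ has this property too. We must show that a symmetric matrix $Z$ that is supported on the edges of $T_{m,n}$ and commutes with $F^TF$ is zero.

Put $K=FZF^T$. Then $FZ=KF$, so the columns $f_v$ of $F$ satisfy $\sum_{u}z_{uv}f_u=Kf_v$, where $u$ runs over the neighbours of $v$. Hence $f_v^TKf_v=0$ for all $v$. By construction the matrices $f_vf_v^T$ span the symmetric $3\times3$ matrices, so $K=0$. No two columns of $F$ are parallel, so $Z$ vanishes on every edge with an end of degree at most $2$. Only $a_1b_1$ can remain, and the equation at $a_1$ shows that $Z$ vanishes there as well.
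\end{remark}

\begin{remark}
Lemma~\ref{lem:UV} decides whether $q(G^c)\le2$ for every bipartite graph $G$, without the restriction on the number of edges in \cite{BFF}. By Lemma~\ref{lem:critical} and Theorem~\ref{thm:bipartite}, only the case of full vertices $r\in X$ and $s\in Y$ remains. Let $H$ be formed by the edges of $G^c$ between $X$ and $Y$. In this case $q(G^c)\le2$ if and only if $H$ has no bridge.

Indeed, each cycle of $H$, with alternating signs, gives a matrix with zero row and column sums. If $H$ has no bridge, a generic linear combination $B$ of these matrices fits $G$, and $R_\one B=B=BR_\one$. Conversely, if $q(G^c)\le2$, then after an affine change $S(G^c)$ contains an orthogonal matrix $\left(\begin{smallmatrix}A&B\\B^T&A'\end{smallmatrix}\right)$, and $AB+BA'=0$. Row $r$ and column $s$ of $B$ vanish, so $f=Ae_r$ and $g=A'e_s$ satisfy $f^TB=0$ and $Bg=0$. The numbers $f_xb_{xy}g_y$ then form a nowhere-zero flow on $H$, directed from $X$ to $Y$, so $H$ has no bridge.
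\end{remark}

\begin{thebibliography}{9}

\bibitem{AAC}
B.~Ahmadi, F.~Alinaghipour, M.~S. Cavers, S.~Fallat, K.~Meagher and S.~Nasserasr,
\emph{Minimum number of distinct eigenvalues of graphs},
Electron. J. Linear Algebra \textbf{26} (2013), 673--691.

\bibitem{Ahn}
J.~Ahn et al.,
\emph{Ordered multiplicity inverse eigenvalue problem for graphs on six vertices},
arXiv:1708.02438.

\bibitem{BFF}
W.~Barrett, S.~Fallat, V.~Furst, S.~Nasserasr, B.~Rooney and M.~Tait,
\emph{Graphs with bipartite complement that admit two distinct eigenvalues},
Electron. J. Linear Algebra \textbf{42} (2026), 146--161.

\bibitem{BFH}
W.~Barrett, S.~Fallat, H.~T. Hall, L.~Hogben, J.~C.-H. Lin and B.~L. Shader,
\emph{Generalizations of the Strong Arnold Property and the minimum number of distinct eigenvalues of a graph},
Electron. J. Combin. \textbf{24} (2017), no.~2, Paper 2.40.

\bibitem{FL}
J.~Fei and J.~Luo,
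\emph{Rank-three projections and minimal multiplicity bipartitions of path complements},
arXiv:2608.27227.

\bibitem{Hog}
L.~Hogben,
\emph{Orthogonal representations, minimum rank, and graph complements},
Linear Algebra Appl. \textbf{428} (2008), 2560--2568.

\bibitem{LOS}
R.~H. Levene, P.~Oblak and H.~\v Smigoc,
\emph{A Nordhaus-Gaddum conjecture for the minimum number of distinct eigenvalues of a graph},
Linear Algebra Appl. \textbf{564} (2019), 236--263; arXiv:1807.06436.

\bibitem{Lov}
L.~Lov\'asz,
\emph{On the Shannon capacity of a graph},
IEEE Trans. Inform. Theory \textbf{25} (1979), 1--7.

\end{thebibliography}

\end{document}
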